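\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\sif}{$\sigma$-field}

\begin{document}

\title{Automatic stability of continuous products:\\
Feldman's question without $\sigma$-additivity}
\author{Claude}
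\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A continuous product of probability spaces indexed by a \sif\ is
linearizable, with no continuity assumption, as soon as its $L_2$
space has dimension less than the continuum. The bound is exact. In
the separable case we determine all index algebras that force
linearizability. The first result extends to tensor products of
Hilbert spaces, where we also prove the Araki--Woods conjecture
without separability.
\end{abstract}

\section*{Introduction}

White noise can be observed on any Borel set. Nonclassical noises
\cite{TV,Wa,SS} come with much smaller algebras of sets, and cannot be
continued to all Borel sets by passing to limits. Could they be
continued in some other way? And which algebras are small enough to
carry a nonclassical noise?

Let $\A$ be a Boolean algebra, realized as an algebra of subsets of a
set $T$, and write $A^c=T\setminus A$. A \emph{factorization} of a
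probability space $(\Omega,\F,\mathbb P)$ over $\A$ is a family of
sub-\sif s\footnote{All of them contain the null sets. The sign
$\otimes$ means that two \sif s are independent and generate the
third.} with $\F_T=\F$ and
\begin{equation}\label{fact}
\F_{A\cup B}=\F_A\otimes\F_B\qquad\text{for disjoint }A,B\in\A .
\end{equation}
Put $E_A=\Ex(\,\cdot\,|\F_A)$ on $H=L_2(\F)$. The \emph{first chaos} is
\begin{equation}\label{chaos}
H_1=\{X\in H: X=E_AX+E_{A^c}X\text{ for all }A\in\A\}.
\end{equation}
Each $X\in H_1$ gives an additive process $A\mapsto E_AX$ with
independent increments. The factorization is \emph{linearizable} (or
classical) if $H_1$ generates $\F$, and \emph{black} if $H_1=0$ although
$\F$ is nontrivial. We call it separable if $H$ is.

Feldman \cite[Problem 1.9]{Fe} asked whether linearizability follows
when $\A$ is a Borel \sif\ and the family is $\sigma$-additive:
\begin{equation}\label{sigma}
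A_k\uparrow A\quad\text{implies}\quad\F_{A_k}\uparrow\F_A .
\end{equation}
Tsirelson \cite[Theorem 3.2]{T99}, \cite[Theorem 1.5]{T14} proved that
it does, for separable $H$, using only the following consequence of
\eqref{sigma}:
\begin{equation}\label{cut}
\Big(\bigvee_k\F_{A_k}\Big)\vee\Big(\bigcap_k\F_{A_k^c}\Big)=\F
\qquad\text{whenever }A_1\subset A_2\subset\dots
\end{equation}
Vidmar \cite{Vi} proved the noncommutative counterpart, conjectured by
Araki and Woods \cite{AW}, again for separable $H$. All these theorems
assume something about limits. In particular, ``complete'' in
\cite{T14,Vi} means that the family contains the \sif\ (or von Neumann
algebra) generated by any of its subfamilies. The largest extensions
found in \cite{T14,VW} likewise consist of limits of the given \sif s.

We prove the following.

\smallskip
(A) \emph{No assumption about limits is needed.} If $\A$ is a \sif, or
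any $\sigma$-complete algebra,\footnote{Every sequence has a least upper
bound in $\A$; it need not be the union.} and $\dim H<\cont$, then
\eqref{fact} alone implies linearizability. In dimension $\cont$ every
infinite such $\A$ carries a black factorization
(Theorem~\ref{main}).

\smallskip
(B) \emph{The exact condition on $\A$.} An arbitrary Boolean algebra
carries a separable nonlinearizable factorization if and only if it has
a ``random pole'', that is, a random density which, for each $A$, is
almost surely integrable on exactly one of $A$, $A^c$
(Theorem~\ref{poles}).

\smallskip
(C) \emph{Tensor products.} The positive part of (A) holds for
factorizations of a Hilbert space into type I factors. The Araki--Woods
conjecture holds in every dimension (Theorem~\ref{nc}).

\smallskip
Note that \eqref{sigma} can fail under the hypotheses of (A): take a
free ultrafilter on $\N$, let $\F_A=\F$ for its members and let $\F_A$
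be trivial otherwise. So (A) cannot be obtained by verifying
\eqref{sigma}. Our tool is a formula for the distance from a random
variable to the stable ones, in terms of the influences of disjoint sets
(Theorem~\ref{infl}). It holds for all $\A$ and $H$. Its proof develops
Tsirelson's device of sparse random sets \cite[Sect.~3]{T99},
\cite[Lemma 6c6]{T03}.

\section{Finite partitions}

It costs nothing to work with complex Hilbert spaces from the start. A
\emph{tensor factorization} of $H\ne0$ is a family $(M_A)_{A\in\A}$ of
type I factors on $H$ such that $M_T=B(H)$ and, for disjoint $A,B$, the
factors $M_A,M_B$ commute and generate $M_{A\cup B}$. Write
$M_A\cong B(H^A)$. Then
\[
H=\bigotimes_{a\in\pi}H^a
\]
for every partition $\pi$ of $T$, and $(M_B)_{B\subset A}$ is a tensor
factorization of $H^A$. Partitions are always finite, with cells in
$\A$, and are directed by refinement.

A \emph{product vector} is a nonzero vector that is an elementary tensor
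in $H^A\otimes H^{A^c}$ for every $A$. For any fixed $\pi$, the product
vectors of $H$ are exactly the tensor products of product vectors of the
spaces $H^a$, $a\in\pi$. A \emph{unit} is a distinguished product vector
$e$ of norm $1$. Given a unit $e=e^A\otimes e^{A^c}$, we identify $H^A$
with $H^A\otimes e^{A^c}\subset H$, denote the projection onto it by
$E_A$, and define $H_1$ by \eqref{chaos}. A factorization of a
probability space is the special case $H^A=L_2(\F_A)$, $e=1$.

\emph{Until Section~\ref{secnc} a unit is given.} The operators
$Q_A=\One-E_{A^c}\in M_A$ are commuting projections, and
\begin{equation}\label{Q}
Q_\emptyset=0,\qquad \One-Q_{A\cup B}=(\One-Q_A)(\One-Q_B).
\end{equation}
Hence the \emph{influence}
\[
I_X(A)=\|Q_AX\|^2
\]
is monotone and subadditive in $A$. The operator
$N_\pi=\sum_{a\in\pi}Q_a$ has integer spectrum and increases when $\pi$
is refined. It generates the noise semigroup of \cite{BKS} and
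\cite[Sect.~1]{T99}. Expanding $\prod_a\frac12(\One+E_{a^c})$ gives
\begin{equation}\label{half}
2^{-N_\pi}=\text{the average of $E_{A^c}$ over all unions $A$ of cells
of $\pi$.}
\end{equation}

Let $S_A$ be the operator on $H\otimes H$ that exchanges the two copies
of $H^A$. Its definition needs no unit. It is self-adjoint and unitary,
and $S_AS_B=S_{A\sd B}$. In the probabilistic case $S_A(X\otimes e)$ is
$X$ with the data in $A$ resampled.

\begin{lemma}\label{swap}
$\|S_A(X\otimes e)-S_B(X\otimes e)\|^2=2I_X(A\sd B)$.
\end{lemma}

\begin{proof}
Applying $S_B$ reduces the claim to $B=\emptyset$. The identity
\[
(S_A(X\otimes e),X'\otimes e)=(E_{A^c}X,X')
\]
is immediate for elementary tensors $X,X'\in H^A\otimes H^{A^c}$, so it
holds for all $X,X'$. Take $X'=X$ and expand the square.
\end{proof}

\section{Stability, influence, linearizability}

Here $\A$ and $H$ are arbitrary. The spectral projections
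$1_{[0,n]}(N_\pi)$ decrease with $\pi$. Put
\[
P_n=\lim_\pi 1_{[0,n]}(N_\pi),\qquad P_\infty=\lim_nP_n
\]
(strong limits). Following \cite{T99}, call $X$ \emph{stable} if
$P_\infty X=X$ and \emph{sensitive} if $P_\infty X=0$. The next lemma is
a form of \cite[Theorem 2.12]{T99}. We prove it because we need it
without countability assumptions. Note that $H_1^a=H_1\cap H^a$ is the
first chaos of $H^a$.

\begin{lemma}\label{gen}
The spaces $L_\pi=\bigotimes_{a\in\pi}(\CC e^a\oplus H_1^a)$ consist of
stable vectors, and their union is dense in $P_\infty H$.
\end{lemma}

\begin{proof}
We have $P_1X=X$ if and only if $Q_aQ_bX=0$ for all disjoint $a,b$, that
is, $Q_AQ_{A^c}X=X-E_AX-E_{A^c}X+E_\emptyset X=0$ for all $A$. Thus
$P_1H=\CC e\oplus H_1$, and the same holds in each $H^a$.

Let $\rho$ refine $\pi$. Then $N_\rho-N_\pi$ is the sum over $a\in\pi$ of
the positive operators $\sum_{b\in\rho,\,b\subset a}Q_b-Q_a$. By
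\eqref{Q}, the kernel of such an operator is the spectral subspace where
$\sum_{b\subset a}Q_b\le1$. Therefore $\ker(N_\rho-N_\pi)$ decreases to
$L_\pi$ as $\rho$ is refined. In particular $L_\pi\subset P_{|\pi|}H$.

If $X\in P_nH$, the increasing net $(N_\pi X,X)$ is bounded by
$n\|X\|^2$. Choose $\pi$ for which it is within $\eps$ of its supremum.
Since $N_\rho-N_\pi$ has nonnegative integer spectrum, the squared
distance from $X$ to its kernel is at most
$((N_\rho-N_\pi)X,X)\le\eps$. In the limit, the same bound holds for the
squared distance to $L_\pi$.
\end{proof}

We recall Tsirelson's spectral sets (see \cite{T03,T14}). Let
$\B\subset\A$ be the countable subalgebra generated by a refining
sequence of partitions $\pi_0=\{T\},\pi_1,\dots$ Identify $\B$ with the
algebra of clopen subsets of its Stone space $K$, which is compact and
metrizable. Closed sets $C\subset K$ correspond bijectively to maps
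$q:\B\to\{0,1\}$ with $q(\emptyset)=0$ and
$q(A\cup B)=\max(q(A),q(B))$, by the rule that $q(B)=1$ when $C$ meets
$B$. By \eqref{Q}, the joint spectral measure of $(Q_B)_{B\in\B}$ is thus
a projection-valued measure $\bQ$ on the space of closed sets, with
\[
\bQ\{C:C\cap B\ne\emptyset\}=Q_B .
\]
For $\|X\|=1$, the probability measure $\mu_X=(\bQ(\cdot)X,X)$ describes
a random closed set that meets $B\in\B$ with probability $I_X(B)$. The
operator $N_{\pi_m}$ counts the cells of $\pi_m$ that it meets.

For infinite $C$, define nested cells $c_m(C)\in\pi_m$, starting from
$c_0=K$: let $c_m$ be the first cell inside $c_{m-1}$, in a fixed
enumeration, that contains infinitely many points of $C$. These are
Borel functions of $C$.

\begin{theorem}\label{infl}
For every $X\in H$,
\[
\|X-P_\infty X\|^2=\sup_{(a_n)}\ \limsup_{n\to\infty}I_X(a_n),
\]
the supremum being taken over all sequences of pairwise disjoint
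elements of $\A$.
\end{theorem}

\begin{proof}
If $X\in P_mH$ then $\sum_nI_X(a_n)\le\sup_\pi(N_\pi X,X)\le m\|X\|^2$.
By approximation, $I_X(a_n)\to0$ for all stable $X$. As $P_\infty$
commutes with every $Q_A$, we have
$I_X=I_{P_\infty X}+I_{X-P_\infty X}$. It remains to show that the
supremum is at least $1$ when $X$ is sensitive and $\|X\|=1$.

Choose refining partitions with $\|1_{[0,m]}(N_{\pi_m})X\|\le1/m$ for
$m\ge1$. Then the random set $C$ with law $\mu_X$ is almost surely
infinite. Fix $\eps\in(0,1)$ and put $p_k=2^{-k}\eps$. Since
$C\cap c_m(C)$ is infinite for each $m$, we can choose successively
$0=m_0<m_1<\dots$ so that, with probability at least $1-1/k$,
\begin{equation}\label{many}
\text{$C$ meets at least $k/p_k$ cells of $\pi_{m_k}$ inside
$c_{m_{k-1}}(C)$.}
\end{equation}
Form $B_k$ by including each cell of $\pi_{m_k}$ with probability $p_k$,
all choices being independent of each other and of $C$. The sets
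$a_k=B_k\setminus(B_1\cup\dots\cup B_{k-1})$ are disjoint.

Given $C$, the cell $c_{m_{k-1}}(C)$ meets $B_1\cup\dots\cup B_{k-1}$
with probability at most $\sum_jp_j=\eps$. If \eqref{many} holds, $B_k$
omits all the cells counted there with probability at most $e^{-k}$.
When \eqref{many} holds and neither of these two things happens, $C$
meets $a_k$. Thus the mean of $I_X(a_k)$ is at least
$1-1/k-\eps-e^{-k}$. By Fatou's lemma applied to $1-I_X(a_k)$, the mean
of $\limsup_kI_X(a_k)$ is at least $1-\eps$. Some realization of $(a_k)$
does as well as the mean.
\end{proof}

\begin{corollary}\label{crit}
For a factorization of any probability space, $P_\infty H$ is the $L_2$
space of the \sif\ generated by $H_1$. Hence the factorization is
linearizable if and only if $I_X(a_n)\to0$ for all $X$ and all disjoint
sequences $(a_n)$.
\end{corollary}

\begin{proof}
We have $I_X=I_{\operatorname{Re}X}+I_{\operatorname{Im}X}$. Also
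$I_{|X|}\le I_X$, because $|E_{A^c}X|$ is $\F_{A^c}$-measurable and
approximates $|X|$ at least as well as $E_{A^c}X$ approximates $X$. By
Theorem~\ref{infl}, the closed subspace $P_\infty H$ is closed under
real parts and absolute values. It contains the constants, so it is the
$L_2$ space of a \sif\ (as in \cite[Lemma 2.5]{T99}). It contains $H_1$,
and by Lemma~\ref{gen} it is the closed span of products of elements of
$H_1$, the empty product included.
\end{proof}

In passing, separability disappears from Tsirelson's theorem.

\begin{corollary}
On any probability space and over any $\A$, condition \eqref{cut}
implies linearizability.
\end{corollary}

\begin{proof}
Given disjoint $a_n$, put $A_k=a_1\cup\dots\cup a_k$ and
$\G_k=\F_{A_k}\vee\bigcap_j\F_{A_j^c}$. Then $\G_k\uparrow\F$ by
\eqref{cut}, and $\G_{n-1}\subset\F_{a_n^c}$. So
$I_X(a_n)\le\|X-\Ex(X|\G_{n-1})\|^2\to0$.
\end{proof}

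\section{Stability and $\sigma$-completeness}

\begin{theorem}\label{main}
Let $\A$ be $\sigma$-complete.

(a) Every factorization of a probability space over $\A$ with
$\dim L_2(\F)<\cont$ is linearizable.

(b) If $\A$ is infinite, it carries a black factorization with
$\dim L_2(\F)=\cont$.
\end{theorem}

For disjoint $a_n\in\A$ and $J\subset\N$, write
\begin{equation}\label{aJ}
a_J=\sup_{n\in J}a_n .
\end{equation}
If $n\notin J$ then $a_J\subset a_n^c$. It follows that $J\mapsto a_J$
preserves disjointness; it also preserves finite unions. Given
Theorem~\ref{infl}, part (a) is a counting argument of a kind familiar
from the theory of vector measures \cite[Sect.~I.4]{DU}.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Otherwise Corollary~\ref{crit} gives $X$, $\eps>0$ and disjoint
$a_n$ with $I_X(a_n)\ge\eps$ for all $n$. If $J\ne J'$, then
$a_J\sd a_{J'}$ contains some $a_n$. By Lemma~\ref{swap}, the $\cont$
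vectors $S_{a_J}(X\otimes e)$ are at mutual distances at least
$\sqrt{2\eps}$. But $H\otimes H$ has a dense subset of cardinality
$\max(\aleph_0,\dim H)<\cont$.

(b) Choose disjoint nonempty $a_n\in\A$ and points $t_n\in a_n$. The
homomorphism $A\mapsto\{n:t_n\in A\}$ sends $a_J$ to $J$. It therefore
induces a homomorphism $r$ of $\A$ onto the algebra $\mathcal D$ of
subsets of $\N$ modulo finite sets. This algebra is atomless and has
cardinality $\cont$.

Let $\Omega$ be the compact group dual to the discrete group
$(\mathcal D,\triangle)$, with Haar measure. Its characters $\chi_D$,
$D\in\mathcal D$, form an orthonormal basis of $L_2$. Let $\F_A$ be
generated by the $\chi_D$ with $D\le r(A)$. For disjoint $A,B$, the
subgroup $\{D\le r(A\cup B)\}$ is the direct sum of $\{D\le r(A)\}$ and
$\{D\le r(B)\}$, which gives \eqref{fact}. Moreover $E_A\chi_D$ equals
$\chi_D$ if $D\le r(A)$, and $0$ otherwise. Every $D\ne0$ is split by some
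$r(A)$, and then $(E_A+E_{A^c})\chi_D=0$. So $H_1$ is orthogonal to every
such $\chi_D$. It is also orthogonal to the constants, whence $H_1=0$.
\end{proof}

Thus a separable nonclassical noise has no extension of any kind to the
Borel sets. Adding countably many new random variables does not help:

\begin{corollary}
Let $(\F_A)$ be a nonlinearizable factorization over a subalgebra $\A_0$
of a $\sigma$-complete algebra $\A$. Let $(\G_A)_{A\in\A}$ be a
factorization of a possibly larger probability space, with
$\F_A\subset\G_A$ for $A\in\A_0$. Then $\dim L_2(\G_T)\ge\cont$.
\end{corollary}

\begin{proof}
For $A\in\A_0$ and $X\in L_2(\F_T)$ we have $\Ex(X|\G_A)=\Ex(X|\F_A)$, as
one checks on products of an $\F_A$-measurable and an
$\F_{A^c}$-measurable variable. So the two influence functions of $X$
agree on $\A_0$. By Corollary~\ref{crit}, $(\G_A)$ is not linearizable.
\end{proof}

\section{Stability and poles}

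We now replace $\sigma$-completeness by a necessary and sufficient
condition.

\begin{definition}\label{pole}
A \emph{random pole} of $\A$ consists of standard probability spaces
$(Y,\nu)$ and $(Z,\lambda)$, a Boolean homomorphism $h$ of $\A$ onto a
dense subalgebra of the measure algebra\footnote{Measurable sets modulo
null sets, with distance $\nu(D\sd D')$. Both spaces may have atoms.} of
$Y$, and a measurable function $k:Z\times Y\to[0,\infty)$ with the
following property. Put
\[
\kappa_z(A)=\int_{h(A)}k(z,y)\,\nu(dy).
\]
Then for each $A\in\A$, for almost all $z$, exactly one of $\kappa_z(A)$,
$\kappa_z(A^c)$ is infinite.
\end{definition}

The exceptional set of $z$ may depend on $A$. The example to keep in
mind is $k(z,y)=1/|z-y|$ on $[0,1]$; see the Appendix.

\begin{theorem}\label{poles}
The following conditions on a Boolean algebra $\A$ are equivalent:

(a) some separable factorization of a probability space over $\A$ is not
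linearizable;

(b) some tensor factorization with unit of a separable Hilbert space
over $\A$ has a vector that is not stable;

(c) $\A$ has a random pole.
\end{theorem}

Two lemmas come first. In the first, Poisson points carry phases that
behave like divergent Wiener integrals. The construction is akin to
Warren's signs at Brownian extrema \cite{Wa} and to the random walk on a
compact group in \cite[Appendix]{T99}.

\begin{lemma}\label{build}
Condition (c) implies (a).
\end{lemma}

\begin{proof}
Put $Z_A=\{z:\kappa_z(A)=\infty\}$. By Definition~\ref{pole},
$A\mapsto Z_A$ is a Boolean homomorphism modulo null sets. Let $W$ be a
real Gaussian white noise on $(Y,\nu)$, and let $\W_A$ be the \sif\
generated by its restriction to $h(A)$. For $z\notin Z_A$ put
\[
W_A(z)=\int_{h(A)}\sqrt{k(z,y)}\;W(dy).
\]
This is a centered Gaussian variable of variance $\kappa_z(A)$. It
depends measurably on $z$ as an element of the separable space
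$L_2(\W_A)$, so we may choose a version jointly measurable with respect
to $z$ and $\W_A$. Let $\Pi$ be a Poisson process on $Z\times\mathbb T$,
$\mathbb T=\mathbb R/2\pi\mathbb Z$, independent of $W$, whose intensity
is $\lambda$ times the uniform distribution. Define
\[
\Pi_A=\{(z,\theta-W_{A^c}(z)):(z,\theta)\in\Pi,\ z\in Z_A\},\qquad
\F_A=\W_A\vee\sigma(\Pi_A).
\]
Then $\F_T=\sigma(W,\Pi)$ has a separable $L_2$ space.

Let $A,B$ be disjoint. Given $W$, the rotations of $\theta$ preserve the
intensity. So $\Pi_A,\Pi_B$ are conditionally independent Poisson
processes whose laws do not depend on $W$. Hence
$\W_A,\W_B,\Pi_A,\Pi_B$ are independent. For almost all $z\in Z_A$ we
have $W_{A^c}(z)=W_{(A\cup B)^c}(z)+W_B(z)$ almost surely. By Fubini's
theorem this holds at the points of $\Pi$. So the part of
$\Pi_{A\cup B}$ over $Z_A$ is $\Pi_A$ rotated by $W_B(z)$, and its part
over $Z_B$ is $\Pi_B$ rotated by $W_A(z)$. These rotations are
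invertible and are measurable with respect to
$\W_{A\cup B}=\W_A\vee\W_B$. This proves \eqref{fact}.

We show that $X=\sum_{(z,\theta)\in\Pi}e^{i\theta}$, which has norm $1$,
is sensitive. For each $A$,
\[
X=\sum_{(z,\theta)\in\Pi_{A^c}}e^{i\theta}e^{iW_A(z)}
+\sum_{(z,\theta)\in\Pi_A}e^{i\theta}e^{iW_{A^c}(z)} .
\]
Conditioning on $\F_{A^c}$ annihilates the second sum, and replaces
$e^{iW_A(z)}$ by $e^{-\kappa_z(A)/2}$ in the first. Thus
$\|E_{A^c}X\|^2=\int_Ze^{-\kappa_z(A)}\lambda(dz)$, with
$e^{-\infty}=0$. By \eqref{half},
\begin{equation}\label{prod}
(2^{-N_\pi}X,X)=\int_Z\prod_{a\in\pi}\frac{1+e^{-\kappa_z(a)}}2\,
\lambda(dz).
\end{equation}
The integrand decreases under refinement, since
$(1+x)(1+y)\le2(1+xy)$ for $x,y\in[0,1]$.

Choose refining partitions $\pi_m$ generating an algebra whose image
under $h$ is still dense. For almost every $z$, each $\pi_m$ has exactly
one cell $d_m$ with $\kappa_z(d_m)=\infty$, and these cells are nested.
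By density, $\bigcap_mh(d_m)$ is a null set or an atom of $\nu$. As $k$
is finite, $k(z,\cdot)$ has a finite integral over this set. Hence
\begin{equation}\label{rings}
\infty>\kappa_z(d_m\setminus d_l)\to\infty\quad\text{as }l\to\infty,
\text{ for every }m.
\end{equation}
So for any $j$ and all large $m$ there are $j$ disjoint unions of cells
of $\pi_m$, each of mass at least $1$. The integrand in \eqref{prod} is
then at most $(\frac{1+e^{-1}}2)^j$. By dominated convergence,
$(2^{-N_{\pi_m}}X,X)\to0$. Since $P_n\le2^n2^{-N_\pi}$, we get $P_nX=0$
for all $n$. Corollary~\ref{crit} finishes the proof.
\end{proof}

In the other direction we extract a convergent sequence from the
spectral set. Convergent sequences of homomorphisms into measure
algebras are studied in \cite{BS}. What we need in addition is the
absolute continuity in (iii).

\begin{lemma}\label{seq}
Assume (b). Then there are a Borel probability measure $\nu$ on a
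zero-dimensional compact metrizable space $K$, a homomorphism $h$ of
$\A$ onto a dense subalgebra of its measure algebra, and random points
$y_1,y_2,\ldots\in K$ on a standard probability space $(Z,\lambda)$, such
that:

(i) the $y_n$ are distinct and converge in $K$;

(ii) for each $A\in\A$, almost surely $1_{h(A)}(y_n)$ is eventually
constant;

(iii) the law of $(y_1,\dots,y_n)$ is absolutely continuous with respect
to $\nu^n$, for each $n$.
\end{lemma}

\begin{proof}
The $Q_A$ generate a commutative von Neumann algebra on a separable
space. Such an algebra has a separating vector $X$, one that no nonzero
element of the algebra annihilates. Take $\|X\|=1$ and write $I=I_X$.
Since $\One-P_\infty\ne0$, the vector $X$ is not stable.
Theorem~\ref{infl} gives disjoint $a_n$ with $\inf_nI(a_n)>0$.

By Lemma~\ref{swap}, $\A$ is separable for the pseudometric $I(A\sd B)$.
Choose a countable dense subalgebra $\B$ containing all $a_n$. Let $K$ be
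its Stone space, and $\mu=\mu_X$ the law of the spectral set $C$. With
positive probability $C$ meets infinitely many $a_n$. So the set $Z$ of
infinite closed sets has positive measure; let $\lambda=\mu(\cdot|Z)$.

\emph{The measure and the homomorphism.} Embed $K$ in $\mathbb R$. For
$b\in\B$ put $x_b(C)=\min(C\cap b)$, with an extra value
$\partial\notin K$ when $C\cap b=\emptyset$. Let $\nu_b$ be the
restriction to $K$ of the law of $x_b$ under $\mu$. Then
$\nu_b(B)\le I(B)$ for $B\in\B$. Choose summable positive weights $w_b$
such that $\nu=\sum_bw_b\nu_b$ is a probability measure. Then
$\nu\le(\sum_bw_b)I$ on $\B$. Hence the natural map from $\B$ to the
measure algebra of $\nu$ extends continuously to a map $h$ on $\A$. The
Boolean operations are continuous on both sides, so $h$ is a
homomorphism. Its range contains the clopen sets and is therefore dense.

Given $A$, choose $B_j\in\B$ with $\sum_jI(A\sd B_j)<\infty$, and
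represent $h(A)$ by the Borel set $\liminf_jB_j\subset K$. By the
Borel--Cantelli lemma, $C$ almost surely meets only finitely many of the
sets $B_j\sd B_{j+1}$. So almost surely
\begin{equation}\label{clopen}
C\cap h(A)=C\cap B_j\quad\text{for all large }j .
\end{equation}

\emph{The points.} For $C\in Z$, the cells $c_m(C)$ shrink to a point,
and infinitely many of the disjoint sets $c_m\setminus c_{m+1}$ meet $C$.
List those that do as $b_1(C),b_2(C),\dots$, and put $y_n=x_{b_n(C)}(C)$.
Then (i) holds. As $y_n\in C$ and each $B_j$ is clopen, \eqref{clopen}
gives (ii).

\emph{Absolute continuity.} The tuple $(b_1(C),\dots,b_n(C))$ takes
countably many values. So it suffices to fix disjoint
$b_1,\dots,b_n\in\B$ and a $\nu^n$-null Borel set $D\subset K^n$, and to
show that the projection $R=\bQ\{(x_{b_1},\dots,x_{b_n})\in D\}$ is zero.

The function $x_{b_i}$ is measurable with respect to the events
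$\{C\cap B\ne\emptyset\}$, $B\subset b_i$. Hence
$\bQ_i=\bQ\{x_{b_i}\in\cdot\,\}$ takes values in $M_{b_i}$, and may be
viewed as acting on $H^{b_i}$. Because $X$ is separating, $\bQ_i$ vanishes
on $\nu$-null subsets of $K$. Consider an elementary tensor
$v=v_0\otimes\dots\otimes v_n$ with $v_i\in H^{b_i}$, where
$b_0=(b_1\cup\dots\cup b_n)^c$. The image of $(\bQ(\cdot)v,v)$ under
$(x_{b_1},\dots,x_{b_n})$ is $\|v_0\|^2$ times the product of the measures
$(\bQ_i(\cdot)v_i,v_i)$, as one sees on rectangles. This product vanishes
on $D$, so $Rv=0$. Such $v$ span a dense subspace, and $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
Corollary~\ref{crit} gives (a)$\Rightarrow$(b), and Lemma~\ref{build}
gives (c)$\Rightarrow$(a). Assume (b), apply Lemma~\ref{seq}, and take
$Y=K$. By (iii), $y_n$ has a jointly measurable conditional density
$f_n(y_1,\dots,y_{n-1};\cdot)$ with respect to $\nu$, given its
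predecessors. Put
\[
k(z,y)=\sum_{n=1}^\infty f_n(y_1(z),\dots,y_{n-1}(z);y).
\]
For a Borel set $D\subset K$,
\[
\int_Dk(z,y)\,\nu(dy)=\sum_n\lambda(y_n\in D\,|\,y_1,\dots,y_{n-1}).
\]
By L\'evy's conditional Borel--Cantelli lemma \cite[Sect.~12.15]{Wi},
almost surely this sum is infinite if and only if $y_n\in D$ infinitely
often. By (ii), that happens for exactly one of $h(A)$, $h(A^c)$.

It remains to make $k$ finite. Apply the same criterion simultaneously
to the countably many clopen sets and one-point atoms of $\nu$. By (i),
for almost every $z$ the function $k(z,\cdot)$ is integrable on every
clopen set that avoids $\lim_ny_n(z)$, and is finite at every atom. So
$k$ is finite $\lambda\otimes\nu$-almost everywhere. Redefine it as $0$
where it is infinite.
\end{proof}

The proof also gives a convenient sufficient condition. It holds for all
algebras with the Grothendieck property,\footnote{Weak$^*$ convergent
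sequences of measures on the Stone space converge weakly. See \cite{Sch},
and \cite{KS} for a version restricted to positive measures.} a class
that includes the $\sigma$-complete ones.

\begin{corollary}
Suppose that $\tau_n(a_n)\to0$ whenever $a_n\in\A$ are disjoint and
$\tau_n$ are finitely additive measures $\A\to[0,1]$ that converge
pointwise. Then every separable factorization over $\A$ is linearizable.
\end{corollary}

\begin{proof}
If not, use the notation of the proof of Lemma~\ref{seq} and put
$\tau_n=\nu_{a_n}\circ h$. Then $\tau_n\le I$ on $\B$, hence on $\A$. So the
$\tau_n$ are equicontinuous, and a subsequence that converges on $\B$
converges on $\A$. But $\tau_n(a_n)=I(a_n)$ is bounded away from $0$.
\end{proof}

\section{Stability without a unit}\label{secnc}

Now no product vector is given in advance.

\begin{theorem}\label{nc}
Let $(M_A)_{A\in\A}$ be a tensor factorization of $H$. Assume one of the
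following:

(i) $\A$ is $\sigma$-complete and $\dim H<\cont$;

(ii) $\bigvee_kM_{A_k}$ is a type I factor whenever
$A_1\subset A_2\subset\dots$

\noindent Then a unit exists. For every unit $e$, all vectors are
stable, and the product vectors $v$ with $(v,e)=1$ span a dense subspace
of $H$.
\end{theorem}

A complete Boolean algebra of type I factors in the sense of \cite{AW}
satisfies (ii). So its product vectors are total, in any dimension. The
separable case of this assertion is due to Vidmar \cite{Vi}, and we
follow his plan of finding one product vector first. He also shows that,
for separable $H$, the last conclusion of the theorem identifies the
factorization with a subfactorization of a Fock one.

In place of influences we use the operators $S_A$. For $\|X\|=1$ let
$\rho_A$ be the reduced density operator of $X$ on $H^A$, and put
\[
p_X(A)=(S_A(X\otimes X),X\otimes X)=\operatorname{tr}\rho_A^2\in(0,1].
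\]
We have $p_X(A)=p_X(A^c)$, and $p_X(A)=1$ exactly when $X$ is elementary
in $H^A\otimes H^{A^c}$. The quantity
\[
t_\pi(X)=\Big\|\prod_{a\in\pi}\frac{\One+S_a}2\,(X\otimes X)\Big\|^2
\]
is the average of $p_X$ over all unions of cells of $\pi$. It decreases
under refinement.

\begin{lemma}\label{exh}
Under (i) or (ii), $S_{a_n}\to\One$ strongly for every disjoint sequence
$(a_n)$.
\end{lemma}

\begin{proof}
It is enough to show that every disjoint sequence has a subsequence with
this property. For $J\subset\N$ put $G_J=\bigvee_{n\in J}M_{a_n}$.

\emph{Step 1: after passing to a subsequence, every $G_J$ is a type I
factor.} Under (ii) there is nothing to prove. Assume (i), recall
\eqref{aJ}, and consider the relative commutant
\[
R_J=G_J'\cap M_{a_J}=\bigcap_kM_{a_{J\cap(k,\infty)}} .
\]
Take a family $(J_\alpha)$ of $\cont$ infinite subsets of $\N$ with
pairwise finite intersections. Suppose that each $R_{J_\alpha}$ contains
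a nonscalar contraction $x_\alpha$. The commutant of the factor
$M_{a_{J_\alpha}}$ is weakly closed. It contains every $x_\beta$ with
$\beta\ne\alpha$, but not $x_\alpha$. So the $x_\alpha$ form a discrete set
of cardinality $\cont$ in the weak operator topology. This is impossible,
because on the unit ball that topology has a base of cardinality at most
$\max(\aleph_0,\dim H)$.

Hence some $R_{J_\alpha}$ consists of scalars. For $J\subset J_\alpha$ the
same is true of $R_J\subset R_{J_\alpha}$. Then $G_J$ acts irreducibly on
$H^{a_J}$, so $G_J=M_{a_J}$.

\emph{Step 2.} We could now use the atomic case \cite[Theorem 4.1]{AW},
but a direct argument is short. Passing to the tensor factor of $H$ that
belongs to $G_\N$, assume that $G_\N=B(H)$. Then $(G_J)$ is a tensor
factorization over all subsets of $\N$. Denote its exchange operators by
$S_J$. The operator $S_J$ commutes with $M_{a_n}\otimes M_{a_n}$ for
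$n\notin J$, and an operator that commutes with all these algebras is a
scalar.

Fix $X$ of norm $1$. For $\delta>0$, the set
$\Gamma_\delta=\{J:p_X(J)\ge\delta\}$ is closed in $\{0,1\}^\N$. Indeed,
let $J_i\in\Gamma_\delta$ converge to $J$. A weak cluster point of
$S_{J_i\sd J}$ commutes with all $M_{a_n}\otimes M_{a_n}$, so it is a
scalar $c\in[-1,1]$. From $S_{J_i}=S_JS_{J_i\sd J}$ we get
$\delta\le c\,p_X(J)\le p_X(J)$.

The sets $\Gamma_{1/m}$ cover $\{0,1\}^\N$. By Baire's theorem there are
$\delta$, $J$ and $k$ such that $J\sd F\in\Gamma_\delta$ for all
$F\subset(k,\infty)$. Averaging over $F\subset(k,l]$ and letting
$l\to\infty$ gives
\[
(S_JV_k(X\otimes X),X\otimes X)\ge\delta,\qquad\text{where }
V_k=\prod_{n>k}\frac{\One+S_{a_n}}2 .
\]
So the increasing limit of the projections $V_k$ is not zero. It commutes
with all $M_{a_n}\otimes M_{a_n}$, hence equals $\One$. Finally,
$S_{a_n}V_k=V_k$ for $n>k$.
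\end{proof}

The next lemma is a crude form of the product test of Harrow and
Montanaro \cite{HM}. The induction is that of Soleimanifar and Wright
\cite{SW}. We include it to cover infinite dimensions.

\begin{lemma}\label{test}
Let $\|X\|=1$, and let $w_\pi(X)$ be the supremum of $|(X,v)|^2$ over
elementary tensors $v\in\bigotimes_{a\in\pi}H^a$ of norm $1$. Then
$1-w_\pi(X)\le4(1-t_\pi(X))$.
\end{lemma}

\begin{proof}
Use induction on the number of cells; for one cell $w_\pi=1$. Pick
$a\in\pi$ and take the Schmidt decomposition
$X=\sum_i\sqrt{s_i}\,u_i\otimes X_i$ in $H^a\otimes H^{a^c}$, with $s=s_1$
the largest coefficient. Write $t,w$ for the two quantities of $X$, and
$t_1,w_1$ for those of $X_1$ relative to the other cells.

The vector $\frac12(\One+S_a)(X\otimes X)$ has squared norm
$\frac12(1+\sum_is_i^2)\le\frac12(1+s)$. Its component along
$u_1\otimes u_1$ is $s\,X_1\otimes X_1$. The remaining projections act on
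$H^{a^c}\otimes H^{a^c}$ only, and reduce the squared norm of this
component by $s^2(1-t_1)$. Thus $1-t\ge\frac12(1-s)+s^2(1-t_1)$. Since
$w\ge sw_1$,
\[
1-w\le(1-s)+s(1-w_1)\le2(1-s)+s^2(1-w_1)\le4(1-t).\qedhere
\]
\end{proof}

\begin{lemma}\label{unit}
If $S_{a_n}\to\One$ strongly for every disjoint sequence, then a product
vector exists.
\end{lemma}

\begin{proof}
The sets $A$ for which $H^A$ has a product vector form an ideal of $\A$.
If $T$ is not in it, some ultrafilter $\mathcal U$ is disjoint from it.
Fix $X\in H$ of norm $1$. There is $A\in\mathcal U$ such that
\begin{equation}\label{pure}
p_X(B)\ge7/8\quad\text{for all }B\subset A,\ B\notin\mathcal U .
\end{equation}
Otherwise we could choose successively sets $a_n\notin\mathcal U$ with
$p_X(a_n)<7/8$, each inside the complement of the union of the earlier
ones, contrary to the hypothesis.

Diagonalize $\rho_A$, with eigenvalues $s_i>0$ and orthonormal
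eigenvectors $X_i\in H^A$. By convexity of
$\rho\mapsto\operatorname{tr}\rho^2$, we have
$p_X(B)\le\sum_is_ip_{X_i}(B)$ for $B\subset A$. The right side does not
change when $B$ is replaced by $A\setminus B$, and one of these two sets
is not in $\mathcal U$. By \eqref{pure}, the right side is at least $7/8$
for \emph{all} $B\subset A$. Hence $\sum_is_it_\pi(X_i)\ge7/8$ for every
partition $\pi$ of $A$. The terms decrease with $\pi$ and $\sum_is_i=1$,
so a single $X_i$ satisfies $t_\pi(X_i)\ge7/8$ for all $\pi$.

Lemma~\ref{test} gives vectors $v_\pi\in H^A$ of norm $1$, elementary
relative to $\pi$, with $(v_\pi,X_i)\ge1/2$. A subnet converges weakly to
some $v\ne0$. Along it $v_\pi\otimes v_\pi\to v\otimes v$ weakly. For each
$B\subset A$, the operator $S_B$ fixes $v_\pi\otimes v_\pi$ for all fine
enough $\pi$, so it fixes $v\otimes v$. Thus $v$ is a product vector of
$H^A$, which contradicts $A\in\mathcal U$.
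\end{proof}

\begin{proof}[Proof of Theorem \ref{nc}]
A unit exists by Lemmas~\ref{exh} and~\ref{unit}. Let $e$ be any unit.
Lemmas~\ref{exh} and~\ref{swap} give $I_X(a_n)\to0$ for all $X$ and all
disjoint sequences. By Theorem~\ref{infl}, all vectors are stable.

Let $V$ be the closed span of the product vectors $v$ with $(v,e)=1$.
Take $X\in H_1$. For every $\pi$ we have $X=\sum_{a\in\pi}E_aX$, the terms
being orthogonal to each other and to $e$. Expanding
$v_\pi=\bigotimes_{a\in\pi}(e^a+E_aX)$ into orthogonal terms gives
\[
(v_\pi,e)=1,\qquad
\|v_\pi-e-X\|^2\le\sum_{n\ge2}\frac{\|X\|^{2n}}{n!}.
\]
As in Lemma~\ref{unit}, a weak cluster point $v(X)$ of this net is a
product vector, and it satisfies the same two relations. Hence
$(v(sX)-e)/s\to X$ as $s\to0$, and $V\supset\CC e\oplus H_1$. The same
argument applies in each $H^a$. Taking tensor products, we get
$V\supset L_\pi$ for every $\pi$. By Lemma~\ref{gen}, $V=H$.
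\end{proof}

\appendix
\section{Appendix: The simplest algebras with and without poles}

\emph{Finite and cofinite sets.} This algebra on $\N$ has a pole with
$Z$ a single point. Take $Y=\N$, $\nu\{n\}=2^{-n}$ and $k(n)=2^n$. It is
the algebra of the example in \cite[Appendix]{T99}.

\medskip
\emph{Jordan measurable sets.} Let $\A$ consist of the subsets of $[0,1]$
whose boundary is Lebesgue null. Take $Y=Z=[0,1]$ with Lebesgue measure,
$h(A)=A$, and $k(z,y)=1/|z-y|$ off the diagonal. Almost every $z$ is
interior to $A$ or to $A^c$, so this is a random pole. Thus a separable
nonlinearizable factorization can be defined on all Jordan measurable
sets, though none can be defined on all Borel sets.

Here randomness cannot be avoided. Suppose that $Z$ is a point, and let
$\delta(A)=1$ if $\kappa(A)=\infty$ and $\delta(A)=0$ otherwise. By
\eqref{rings} there are disjoint $b_n$ with $n\le\kappa(b_n)<\infty$. The
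bounded finitely additive measures
$A\mapsto\kappa(A\cap b_n)-\kappa(b_n)\delta(A)$ tend to $0$ whenever
$\kappa(A)<\infty$. They have total mass $0$, so they tend to $0$ for
every $A$. Yet they are not uniformly bounded. This contradicts
Schachermayer's theorem \cite{Sch} that a pointwise bounded family of
bounded finitely additive measures on the Jordan algebra is uniformly
bounded.

\medskip
\emph{Sets that split few pairs.} Let $\A$ consist of the subsets of $\N$
that split only finitely many of the pairs $\{2n-1,2n\}$. This algebra is
not $\sigma$-complete, but it has no random pole. Indeed, suppose that a
separable factorization over $\A$ has $\inf_nI_X(a_n)>0$ for some
disjoint $a_n$. Let $\hat a_n$ be the union of the pairs that meet $a_n$.
Each $\hat a_n$ meets only finitely many others, so a subsequence is
disjoint. Also $I_X(\hat a_n)\ge I_X(a_n)$. This contradicts
Theorem~\ref{main} and Corollary~\ref{crit}, applied to the \sif\ of all
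unions of pairs.

The same algebra shows that the unit in Theorem~\ref{poles}(b) is needed.
Attach $\CC^2$ to each point of $\N$. Let $H$ be the infinite tensor
product, over the pairs, of the spaces $\CC^2\otimes\CC^2$ along the
vector $\beta=(u_1\otimes u_1+u_2\otimes u_2)/\sqrt2$, where $u_1,u_2$ is
an orthonormal basis. The matrix algebras at the points of $A\in\A$
generate a type I factor $M_A$, and $(M_A)$ is a tensor factorization.
The projection onto $\beta$ at the $n$th pair tends strongly to $\One$. In
a product vector of norm $1$ its expectation would be at most $1/2$ for
every $n$. So there is no product vector. We do not know the analogue of
Theorem~\ref{poles} for tensor factorizations without a unit.

\end{document}
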